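\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\aleq}{\precsim}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}

\title[Continuity of $W^{s,\frac ns}$-maps with positive Jacobian]
{A short proof of the continuity of $W^{s,\frac ns}$-maps with positive Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Schikorra proved that a map in $W^{s,\frac ns}(\Omega,\R^n)$,
$\frac{n}{n+1}\le s<1$, is continuous if its distributional Jacobian is positive.
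We give a short, elementary proof for the whole range of $s$, including the
logarithmic modulus of continuity. It rests on one explicit test function, and it
uses no traces, no restriction of Sobolev maps to spheres, and no fractional
embedding theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sign condition on the Jacobian can make up for the failure of Morrey's embedding
at the critical exponent. The model result is due to Vodop'yanov and Gol'dshtein
\cite{VG76}; for other proofs and generalizations see \cite{S88,M94,IKO01}.

\begin{theorem}\label{th:classical}
A $W^{1,n}$-map from an open subset of $\R^n$ to $\R^n$ whose Jacobian is positive
almost everywhere has a continuous representative.
\end{theorem}

Non-negativity would not be enough, since every map with values in a line has
vanishing Jacobian.

Li and Schikorra \cite{LS21} found the fractional counterpart of
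Theorem~\ref{th:classical}, and our purpose is to simplify its proof. Throughout,
$n\ge2$, the set $\Omega\subset\R^n$ is open and bounded with smooth boundary, and
\[
 \frac{n}{n+1}\le s<1,\qquad p:=\frac ns,\qquad\text{so that}\quad n<p\le n+1 .
\]
As $sp=n$, the Gagliardo seminorm of $W^{s,p}(A)$ is
\[
 [u]_A:=\left(\int_A\int_A\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\,dx\,dy\right)^{\frac1p}.
\]
We abbreviate $[u]:=[u]_{\R^n}$, and $W^{s,p}_0(\Omega)$ is the closure of
$C_c^\infty(\Omega)$ in $W^{s,p}(\Omega)$. The symbol $\aleq$ hides a constant
that depends only on $n$ and $s$.

The distributional Jacobian of $f\in W^{s,p}(\Omega,\R^n)$ is the bounded linear
functional on $W^{s,p}_0(\Omega)$ given by
\begin{equation}\label{eq:defjac}
 \Jac(f)[\varphi]:=\lim_{k\to\infty}\int_\Omega\varphi_k\det Df_k ,
\end{equation}
where $f_k\in C^\infty(\overline\Omega,\R^n)$ and $\varphi_k\in C_c^\infty(\Omega)$
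are any sequences converging to $f$ and $\varphi$ in $W^{s,p}$; see
\cite{SY99,BN11}. (In \cite{LS21} the same functional is defined on a larger space,
but its sign is tested only on $W^{s,p}_0(\Omega)$.) Positivity is understood as in
\cite{LS21}.

\begin{definition}\label{def:positive}
We write $\Jac(f)\ge0$ if $\Jac(f)[\varphi]\ge0$ for all non-negative
$\varphi\in W^{s,p}_0(\Omega)$. We write $\Jac(f)>0$ if, in addition, the only
such $\varphi$ with $\Jac(f)[\varphi]=0$ is $\varphi=0$.
\end{definition}

Here is the main theorem of \cite{LS21}, in quantitative form.

\begin{theorem}[Li--Schikorra]\label{th:main}
Every $f\in W^{s,\frac ns}(\Omega,\R^n)$ with $\Jac(f)>0$ has a continuous
representative. For $0<\rho<R$ and $B(x_0,R)\Subset\Omega$ it satisfies
\begin{equation}\label{eq:modulus}
 \osc_{B(x_0,\rho)}f\aleq\frac{[f]_{B(x_0,R)}}{(\log(R/\rho))^{1/p}} .
\end{equation}
\end{theorem}

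The second continuity result of that paper follows in a few lines.

\begin{corollary}[Li--Schikorra]\label{co:curl}
Let $n=2$. If $f\in W^{s,\frac2s}(\Omega,\R^2)$ satisfies $\Jac(f)\ge0$ and
$\partial_1f^2-\partial_2f^1=0$ as distributions, then $f$ has a continuous
representative.
\end{corollary}

The only earlier proof of Theorem~\ref{th:main} that we know is the original one.
It restricts $f$ to almost every sphere and applies the fractional Morrey embedding
there. It then compares $f$ with a radial deformation of $f$, which requires the
fractional trace theorem, a gluing lemma, approximations that converge uniformly on
a sphere, and the continuity of a composition operator on $W^{s,p}$. Hencl, Mielec
and Mohanta \cite{HMM26} take the theorem as an input, and the related work on
injectivity in \cite{SS20,HLMZ26} also proceeds by slicing.

We replace all of these steps by one statement about smooth maps, in which no sign
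is assumed. It says that each component has small oscillation, up to an error
$\varphi\geq 0$ which the Jacobian annihilates.

\begin{proposition}\label{pr:test}
Let $u$ be a component of $g\in C_c^\infty(\R^n,\R^n)$, and let $B(\rho)$ and $B(R)$
be concentric balls with $0<\rho<R$. There is a function $\varphi\ge0$ on $\R^n$,
vanishing outside $B(R)$, such that
\begin{gather}
 |u(x)-u(y)|\le\frac{C(n,s)\,[u]_{B(R)}}{(\log(R/\rho))^{1/p}}+\varphi(x)+\varphi(y)
 \qquad\text{for } x,y\in B(\rho),\label{eq:small}\\
 \int_{\R^n}\varphi\det Dg=0,\label{eq:null}\\
 R^{-n}\|\varphi\|_{L^p(\R^n)}^p+[\varphi]^p\aleq[u]_{B(R)}^p .\label{eq:bounded}
\end{gather}
\end{proposition}

Applied to smooth approximations of $f$, this gives a bounded sequence of errors.
If $\Jac(f)>0$, their weak limit has to vanish, and \eqref{eq:modulus} follows.

Several ingredients are borrowed. Exploiting Definition~\ref{def:positive} through a
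test function built from the map itself is the idea of \cite{LS21}. Truncating one
component is the standard route to weak monotonicity in $W^{1,n}$, see
\cite{M94,IKO01}, and selecting a radius by averaging against $dr/r$ is the
Courant--Lebesgue argument. We also mollify at a scale equal to the distance to the
boundary, a device found in Burenkov \cite{B82} and Brezis--Nirenberg \cite{BN96}.
What we add is the choice of the truncation levels: they are the extreme values of
this mollification \emph{on the whole ball}, instead of the extreme values of $u$ on
a sphere. With this choice \eqref{eq:small} follows from the classical Morrey
inequality, and \eqref{eq:bounded} from H\"older's inequality. The degree estimates
of \cite{LS21} are neither used nor reproved.

Section~\ref{s:sobolev} contains two known estimates, with their proofs. The test
function is constructed in Section~\ref{s:test}, and Section~\ref{s:continuity}
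deduces Theorem~\ref{th:main} and Corollary~\ref{co:curl}.

\section{Mollification and the Jacobian in fractional Sobolev spaces}\label{s:sobolev}

We take the following textbook facts for granted. The space $W^{s,p}(\R^n)$ is
reflexive, $C_c^\infty(\R^n)$ is dense in it, and mollifications converge in it.
Every function in $W^{s,p}(\Omega)$ extends to one in $W^{s,p}(\R^n)$
\cite[Theorem 5.4]{DPV12}. Finally, since $p>n$, a Lipschitz function $v$ on a ball
$B(r)\subset\R^n$ obeys Morrey's inequality \cite[\S4.5.3]{EG92},
\begin{equation}\label{eq:morrey}
 \Big(\osc_{B(r)}v\Big)^p\aleq r^{p-n}\int_{B(r)}|Dv|^p .
\end{equation}

Fix a non-negative $\eta\in C_c^\infty(B(0,1))$ with integral $1$. A capital letter
will denote the extension by averages of the corresponding function:
\[
 U(x,t):=\int_{\R^n}u(x+tz)\,\eta(z)\,dz,\qquad x\in\R^n,\ t\ge0 .
\]
If $u$ is smooth, then $U$ is smooth up to $t=0$ and $U(\cdot,0)=u$. We write $DU$
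for the gradient in $(x,t)$. The first lemma belongs to the classical theory of
Gagliardo and Uspenski\u{\i}; see \cite{MR15}.

\begin{lemma}\label{la:average}
Let $u\in C_c^\infty(\R^n)$. For $x\in\R^n$, $t>0$ and $c\in\R$,
\begin{equation}\label{eq:pointwise}
 |U(x,t)-c|^p+t^p|DU(x,t)|^p\aleq t^{-n}\int_{B(x,t)}|u(y)-c|^p\,dy .
\end{equation}
If $A$ is a ball or $\R^n$, then
\begin{equation}\label{eq:energy}
 \iint_{\{t>0,\ B(x,t)\subset A\}}t^{p-n-1}|DU(x,t)|^p\,dx\,dt\aleq[u]_A^p .
\end{equation}
\end{lemma}

\begin{proof}
The value $U(x,t)$ is the integral of $u(y)$ against the kernel
$t^{-n}\eta(\frac{y-x}{t})$, which is supported in $B(x,t)$, is $O(t^{-n})$ and has
integral $1$. Its first derivatives in $(x,t)$ are $O(t^{-n-1})$ and have integral
$0$. So H\"older's inequality gives \eqref{eq:pointwise}. With $c=u(x)$, this bounds
the left-hand side of \eqref{eq:energy} by a constant times
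\[
 \int_A\int_A|u(y)-u(x)|^p\int_{|x-y|}^\infty\frac{dt}{t^{2n+1}}\,dy\,dx
 =\frac1{2n}[u]_A^p .\qedhere
\]
\end{proof}

The second lemma is the estimate that underlies the definition \eqref{eq:defjac}.
Its proof is that of Brezis and Nguyen \cite{BN11}; compare \cite{GO20}.

\begin{lemma}\label{la:jacobian}
The expression $\Jac(g)[\varphi]=\int_{\R^n}\varphi\det Dg$ extends continuously
from smooth, compactly supported $g$ and $\varphi$ to all
$g\in W^{s,p}(\R^n,\R^n)$ and $\varphi\in W^{s,p}(\R^n)$, and
\begin{equation}\label{eq:jacobian}
 \big|\Jac(g)[\varphi]-\Jac(h)[\varphi]\big|\aleq[g-h]\,\big([g]+[h]\big)^{n-1}\,[\varphi].
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^n)$. Averaging \eqref{eq:pointwise} with $c=u(z)$ over
$z\in B(x,t)$ gives $t|DU|\aleq[u]$. Since $p\le n+1$, \eqref{eq:energy} yields
\[
 \int_{\R^{n+1}_+}|DU|^{n+1}
 =\int_{\R^{n+1}_+}\big(t|DU|\big)^{n+1-p}\,t^{p-n-1}|DU|^p\aleq[u]^{n+1}.
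\]
For smooth, compactly supported $g$ and $\varphi$, Stokes' theorem and H\"older's
inequality now give
\[
 \left|\int_{\R^n}\varphi\det Dg\right|
 =\left|\int_{\R^{n+1}_+}d\Phi\wedge dG^1\wedge\dots\wedge dG^n\right|
 \aleq[\varphi]\,[g^1]\cdots[g^n].
\]
There is no contribution from infinity: at a large height $t$, both $\Phi$ and $DG$
are $O(t^{-n})$ and are supported in a ball of radius $O(t)$. The lemma follows by
multilinearity and density.
\end{proof}

\section{The test function: Proof of Proposition~\ref{pr:test}}\label{s:test}

\begin{proof}[Proof of Proposition~\ref{pr:test}]
We may assume that the balls are centered at $0$ and that $u=g^1$. For $r>0$ put
\[
 v_r(x):=U(x,r-|x|)\quad\text{for }|x|\le r,\qquad I_r:=v_r\big(\overline{B(r)}\big).
\]
The function $v_r$ is Lipschitz and equals $u$ on $\partial B(r)$. Hence $I_r$ is a
compact interval containing $u(\partial B(r))$.

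We claim that one of these intervals is short. Morrey's inequality \eqref{eq:morrey}
and $p-n-1\le0$ give
\[
 \frac{|I_r|^p}{r}\aleq r^{p-n-1}\int_{B(r)}|Dv_r|^p
 \aleq\int_{B(r)}(r-|x|)^{p-n-1}\,|DU(x,r-|x|)|^p\,dx .
\]
Integrate over $r\in(\rho,R)$ and substitute $t=r-|x|$. Then $B(x,t)\subset B(R)$,
so \eqref{eq:energy} shows that $\int_\rho^R|I_r|^p\,\frac{dr}r\aleq[u]_{B(R)}^p$. We
can therefore fix $r\in(\rho,R)$ with
\begin{equation}\label{eq:short}
 |I_r|^p\,\log(R/\rho)\aleq[u]_{B(R)}^p ,
\end{equation}
and we define
\[
 \varphi(x):=\begin{cases}\dist(u(x),I_r)&\text{if }|x|<r,\\
 0&\text{if }|x|\ge r.\end{cases}
\]

\emph{Proof of \eqref{eq:small}.} For $x,y\in B(r)$ we have
$|u(x)-u(y)|\le|I_r|+\varphi(x)+\varphi(y)$. Now use \eqref{eq:short}.

\emph{Proof of \eqref{eq:null}.} Let $\theta\in C^1(\R)$ be the primitive of
$\dist(\cdot,I_r)$ that vanishes on $I_r$. Then $\theta(u)=0$ on $\partial B(r)$, and
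Stokes' theorem gives
\[
 \int_{\R^n}\varphi\det Dg=\int_{B(r)}d(\theta(u))\wedge dg^2\wedge\dots\wedge dg^n
 =\int_{\partial B(r)}\theta(u)\,dg^2\wedge\dots\wedge dg^n=0 .
\]

\emph{Proof of \eqref{eq:bounded}.} Let $x\in B(r)$ and $t=r-|x|$. Since
$U(x,t)\in I_r$, we have $\varphi(x)\le|U(x,t)-u(x)|$. By \eqref{eq:pointwise},
\[
 \frac{\varphi(x)^p}{t^n}\aleq t^{-2n}\int_{B(x,t)}|u(y)-u(x)|^p\,dy
 \le\int_{B(r)}\frac{|u(y)-u(x)|^p}{|x-y|^{2n}}\,dy .
\]
Integration in $x$ gives
\begin{equation}\label{eq:hardy}
 \int_{B(r)}\frac{\varphi(x)^p}{(r-|x|)^n}\,dx\aleq[u]_{B(r)}^p ,
\end{equation}
which in particular bounds $R^{-n}\|\varphi\|_{L^p}^p$. Moreover,
\[
 [\varphi]^p=[\varphi]_{B(r)}^p
 +2\int_{B(r)}\varphi(x)^p\int_{|y|\ge r}\frac{dy}{|x-y|^{2n}}\,dx .
\]
The first term is at most $[u]_{B(r)}^p$, because $\dist(\cdot,I_r)$ is
$1$-Lipschitz. In the second term the inner integral is $\aleq(r-|x|)^{-n}$, so
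\eqref{eq:hardy} applies.
\end{proof}

\section{Passing to the limit: Proof of Theorem~\ref{th:main} and
Corollary~\ref{co:curl}}\label{s:continuity}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Extend $f$ to a map in $W^{s,p}(\R^n,\R^n)$, and choose $f_k\in C_c^\infty(\R^n,\R^n)$
converging to $f$ in $W^{s,p}(\R^n)$ and almost everywhere. If
$\varphi\in W^{s,p}(\R^n)$ has compact support in $\Omega$, mollification shows that
$\varphi\in W^{s,p}_0(\Omega)$ and that \eqref{eq:defjac} and
Lemma~\ref{la:jacobian} give the same value of $\Jac(f)[\varphi]$.

Fix $0<\rho<R$ with $B(x_0,R)\Subset\Omega$, and an index $i$. Let $\varphi_k$ be the
function that Proposition~\ref{pr:test} provides for $g=f_k$, $u=f_k^i$ and the balls
$B(x_0,\rho)$, $B(x_0,R)$. By \eqref{eq:bounded} a subsequence converges weakly in
$W^{s,p}(\R^n)$. Its limit $\varphi$ is non-negative and vanishes outside $B(x_0,R)$.
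Since $\Jac(f_k)[\varphi_k]=0$ by \eqref{eq:null}, the estimate \eqref{eq:jacobian}
gives
\[
 \big|\Jac(f)[\varphi_k]\big|\aleq[f-f_k]\,\big([f]+[f_k]\big)^{n-1}\,[\varphi_k]
 \longrightarrow0 .
\]
As $\Jac(f)$ is a bounded linear functional, $\Jac(f)[\varphi]=0$. The hypothesis
$\Jac(f)>0$ forces $\varphi=0$.

Weak convergence now gives $\|\varphi_k\|_{L^1}=\int_{B(x_0,R)}\varphi_k\to0$, so
$\varphi_k\to0$ almost everywhere along a further subsequence. Letting $k\to\infty$
in \eqref{eq:small}, for each $i$ in turn, we obtain
\begin{equation}\label{eq:essential}
 |f(x)-f(y)|\aleq\frac{[f]_{B(x_0,R)}}{(\log(R/\rho))^{1/p}}
 \qquad\text{for almost all }x,y\in B(x_0,\rho).
\end{equation}
The right-hand side also bounds the difference of the averages $F(x_0,t)$ and
$F(x_0,t')$ for $0<t,t'\le\rho$. Hence the continuous maps $F(\cdot,t)$ converge
locally uniformly in $\Omega$ as $t\to0$. Their limit is a continuous representative
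of $f$, and for it \eqref{eq:essential} is \eqref{eq:modulus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:curl}]
As in \cite{LS21} we add a rotation, $\tilde f(x):=f(x)+(-x_2,x_1)$. For smooth $f$
one has $\det D\tilde f=\det Df+(\partial_1f^2-\partial_2f^1)+1$. By approximation,
our curl-free $f$ satisfies
\[
 \Jac(\tilde f)[\varphi]=\Jac(f)[\varphi]+\int_\Omega\varphi
\]
for $\varphi\in C_c^\infty(\Omega)$, and by density for all
$\varphi\in W^{s,p}_0(\Omega)$. Thus $\Jac(\tilde f)>0$. By Theorem~\ref{th:main},
$\tilde f$ has a continuous representative, and so does $f$.
\end{proof}

\end{document}
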